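\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\title{Quadratic congruences and near divisors:\\ Why two-item joint replenishment is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joint replenishment asks how to time the recurring orders of several products that share an ordering cost. With two products and integer periods, the problem is known to be NP-complete under randomized reductions if empty joint orders are charged, and to be as hard as integer factorization if they are not. We prove that both versions are NP-complete under deterministic many-one reductions, without any unproven hypothesis. The proof encodes a quadratic congruence in the integer points close to a hyperbola, which removes the need for large primes. We also determine how many products it takes to make the problem hard when the periods are real numbers. If empty orders are free, two products can be scheduled optimally in polynomial time, while three are NP-hard. If empty orders are charged, the problem is polynomial for every fixed number of products and NP-complete in general.
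\end{abstract}

\section{Introduction}
Activities that recur at fixed intervals are easy to plan one at a time. The difficulty starts when they share a cost, because each activity then has a reason to leave its preferred rhythm and fall into step with the others. Inventory replenishment is the standard example: products that travel on the same truck pay for that truck only once. How many such activities does it take before finding the best compromise becomes NP-hard? We answer this question for the four basic models of joint replenishment with constant demand and fixed reorder intervals. When time is discrete, two activities are enough. We begin with the model for a single product.

\subsection{Economic Order Quantity}
In the Economic Order Quantity (EOQ) model of Harris (1913), one item faces constant demand and is reordered every $q$ units of time. Its long-run average cost is $K/q+Hq$. Here $K$ is the price of placing an order, and $H$ is half the product of the demand rate and the unit holding cost. The best real period is $\sqrt{K/H}$.

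\subsection{Joint Replenishment Problems}
An instance of the joint replenishment problem (JRP) has $n$ items with EOQ parameters $K_i\ge0$ and $H_i>0$, and a joint ordering cost $K_0>0$. All of these are rational numbers written in binary. Item $i$ is ordered at times $0,q_i,2q_i,\dots$, and the goal is to minimize
\[
K_0J+\sum_{i=1}^n\Big(\frac{K_i}{q_i}+H_iq_i\Big),
\]
where $J$ is the number of joint orders charged per unit of time. Khouja and Goyal (2008) survey the literature. Following Schulz and Telha (2020), we distinguish two ways of charging.
\begin{itemize}
\item In the \emph{periodic} JRP, one also chooses a base period $\rho$ of which every $q_i$ is an integer multiple, and $J=1/\rho$. Some of the charged orders may be empty.
\item In the \emph{aperiodic} JRP, $J$ is the long-run frequency of the times at which at least one item is ordered.
\end{itemize}
Either model is \emph{discrete} if all periods, including $\rho$, must be positive integers. It is \emph{continuous} if they may be any positive reals. The decision version asks whether some solution costs at most a given rational number $z$.

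\subsection{Main Results}
The first hardness result for these models is due to Schulz and Telha (2011), who reduced integer factorization to the discrete aperiodic JRP. Strong NP-hardness of the aperiodic JRP was then shown by Cohen-Hillel and Yedidsion (2018) in discrete time, and by Tuisov and Yedidsion (2020) in continuous time. Both of these proofs use an unbounded number of items.

The work closest to ours is Schulz and Telha (2020). They show that both discrete models are as hard as factoring with only two items. Assuming the Riemann hypothesis, they also show that the two-item discrete periodic JRP is NP-hard under randomized reductions. The journal version (Schulz and Telha 2024) states NP-completeness without that hypothesis, but still under randomized reductions and for the periodic model only. Our main theorem removes both restrictions.

\begin{theorem}\label{thm:discrete}
For every fixed $n\ge2$, and in particular for two items, the discrete periodic JRP and the discrete aperiodic JRP are NP-complete under deterministic polynomial-time many-one reductions.
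\end{theorem}

Hence either two-item problem can be solved in polynomial time if and only if $\mathrm{P}=\mathrm{NP}$. The number of items cannot be lowered, since the one-item problem is solved by rounding an EOQ period up or down. Nor can the theorem be raised to strong NP-hardness unless $\mathrm{P}=\mathrm{NP}$, since enumerating all $q_i\le z/H_i$ takes pseudo-polynomial time for fixed $n$.

The reduction of Schulz and Telha (2020) pins the period of one item to a number $M$ and asks for a divisor of $M$ in an interval. To know the divisors of $M$, it builds $M$ from large primes of prescribed size, and this is where random sampling enters. We keep their idea of steering periods through heavily weighted EOQ costs, but we let the long period range over a short interval. The question becomes whether \emph{some} number in that interval has a divisor of prescribed size. A polynomial identity turns this into a quadratic congruence of the kind studied by Manders and Adleman (1978), and no large primes are needed.

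The same arithmetic applies in continuous time. For the continuous aperiodic JRP there is, besides the result of Tuisov and Yedidsion (2020), an approximation scheme by Segev (2023). That paper also reports a link between this model and factoring in Schulz and Telha (2024). We are not aware of an earlier NP-hardness proof for any fixed number of items.

\begin{theorem}\label{thm:aperiodic}
The continuous aperiodic JRP {\rm(a)} can be solved in polynomial time for two items, and {\rm(b)} is NP-hard for every fixed $n\ge3$.
\end{theorem}

The continuous periodic JRP is the textbook version of the problem. It is solved exactly by enumeration (Goyal 1974), which takes polynomial time under restrictions on the data (Porras and Dekker 2008). To our knowledge, neither part of the next theorem was known.

\begin{theorem}\label{thm:periodic}
The continuous periodic JRP {\rm(a)} can be solved in polynomial time for every fixed $n$, and {\rm(b)} is NP-complete when $n$ is part of the input.
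\end{theorem}

All our reductions are deterministic and many-one. Optimal real periods can be irrational, so the two algorithms return integers $k_i$ and the rational number $\rho^2$ such that $q_i=k_i\rho$ is optimal.

Section~\ref{sec:discrete} proves Theorem~\ref{thm:discrete}, and Section~\ref{sec:continuous} proves Theorems~\ref{thm:aperiodic} and~\ref{thm:periodic}. Section~\ref{sec:conclusion} lists some open questions. The appendix proves the lemma from which all the reductions start.

\section{Two-Item JRP Is NP-Complete}\label{sec:discrete}
We reduce from \textsc{Partition}, which is NP-complete (Karp 1972): given positive integers $s_1,\dots,s_m$, are there signs $\sigma_j\in\{-1,1\}$ with $\sum_j\sigma_js_j=0$? Fix an instance for the rest of the paper, and put $G=1000m$.

\subsection{From Quadratic Congruences To Near Divisors}
Manders and Adleman (1978) proved that it is NP-complete to decide whether a quadratic congruence has a solution below a given bound. We need a version with a gap between the two answers. Its proof adapts their construction and is given in the appendix.

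\begin{lemma}\label{lem:roots}
In deterministic polynomial time one can compute powers $P_1,\dots,P_m$ of distinct odd primes, integers $r_j$ coprime to $P_j$, and an integer $B\ge1$ with $GB\le N:=\prod_jP_j$, such that the following holds. Call an integer $x$ \emph{admissible} if, for each $j$, either $x\equiv r_j$ or $x\equiv-r_j\pmod{P_j}$.
\begin{itemize}
\item[{\rm(i)}] For a yes-instance of \textsc{Partition}, some admissible $x$ has $|x|\le B$.
\item[{\rm(ii)}] For a no-instance, every admissible $x$ has $|x|>GB$.
\end{itemize}
\end{lemma}

Let $a\in\{0,\dots,N-1\}$ satisfy $a\equiv r_j^2\pmod{P_j}$ for all $j$. The odd prime underlying $P_j$ cannot divide both $x-r_j$ and $x+r_j$. Hence $x$ is admissible if and only if $x^2\equiv a\pmod N$. Define
\[
u=N^5,\qquad W=N^2,\qquad T=N^4(u^2-a),\qquad V=T/u .
\]
We will often use that $N\ge1000m$, $B\le N/1000$, and $W\le u\le V$. In particular, $W/T\le1/u\le B/u$.

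The reason for this choice of $T$ is that a short arc of a hyperbola is almost a parabola. For $|x|\le N$, the quotient $T/(u+x)$ equals an integer, plus $(x^2-a)/N$, plus a tiny error. So $u+x$ nearly divides $T$ exactly when $x$ is admissible.

\begin{lemma}\label{lem:near}\leavevmode
\begin{itemize}
\item[{\rm(i)}] For a yes-instance, there are positive integers $d,y$ with $|d-u|\le B$, $|dy-T|\le W$, and $|y-V|\le4VB/u$.
\item[{\rm(ii)}] For a no-instance, there are no integers $d,y$ with $|d-u|\le GB$ and $|dy-T|\le GW$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=u+x$ with $|x|\le N$, and put $Y=u^2-ux+x^2-a$. Since $N$ divides $u$, it divides $Y$ if and only if $x$ is admissible. Expanding gives $dY=u^3-au+x^3-ax=NT+x(x^2-a)$. Thus, for every integer $y$,
\begin{equation}\label{eq:identity}
N(dy-T)=d\,(Ny-Y)+x(x^2-a),\qquad\text{where } |x(x^2-a)|\le N^3 .
\end{equation}

For (i), take an admissible $x$ with $|x|\le B$, and let $y=Y/N$. Then \eqref{eq:identity} gives $|dy-T|\le N^2=W$, so $y$ is positive. Moreover, $d(y-V)=(dy-T)+V(u-d)$ has absolute value at most $2VB$, and $d\ge u/2$.

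For (ii), no $x$ with $|x|\le GB$ is admissible, so $|Ny-Y|\ge1$ for every $y$. By \eqref{eq:identity}, $N|dy-T|\ge N^5-N-N^3>N^4\ge NGW$.
\end{proof}

\subsection{The Reduction For Both Models}
\subsubsection*{Targets and Tolerances.}
It is convenient to describe an EOQ cost by a \emph{target} $t>0$ and a \emph{tolerance} $\eps>0$. With $K=t/\eps^2$ and $H=1/(t\eps^2)$, we have
\[
\frac Kq+Hq=\frac2{\eps^2}+\pi(q),\qquad\text{where}\quad\pi(q)=\frac{(q-t)^2}{\eps^2tq}.
\]
We call $\pi$ the \emph{penalty}. Write $\lambda=\ln(q/t)$, so that $\eps^2\pi=2\cosh\lambda-2\ge\lambda^2$. For $L>0$, the two expressions for $\pi$ give:
\begin{itemize}
\item[(P1)] If $L\eps\le1/2$ and one of $|q/t-1|$ and $|t/q-1|$ is at most $L\eps$, then $\pi\le2L^2$.
\item[(P2)] If $\pi\le L^2$, then $|\lambda|\le L\eps$.
\end{itemize}
We will combine (P2) with the inequality $|\exp(\lambda)-1|\le2|\lambda|$, valid for $|\lambda|\le1$.

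In each reduction, $t_i,\eps_i,\pi_i,\lambda_i$ refer to item $i$. We always set $H_i=1/(t_i\eps_i^2)$ and write $z_0=\sum_i2/\eps_i^2$. Every coefficient will be a positive rational number with $O(\log N)$ bits that is computable in polynomial time.

\subsubsection*{Detailed Reduction.}
We want $q_1$ to be close to $V$, $q_2$ to be close to $T$, and $q_1$ to divide $q_2$. Then $q_2/q_1$ and $q_1$ can play the roles of $d$ and $y$ in Lemma~\ref{lem:near}. One instance achieves this in both models.

\begin{lemma}\label{lem:discrete}
Consider the two-item instance given by
\[
t_1=V,\quad\eps_1=\frac Bu,\quad t_2=T,\quad\eps_2=\frac WT,\qquad
K_0=K_1=\frac{t_1}{2\eps_1^2},\quad K_2=\frac{t_2}{\eps_2^2}.
\]
In either discrete model, it has a solution of cost at most $z_0+36$ if and only if the \textsc{Partition} instance is a yes-instance.
\end{lemma}

\begin{proof}
Since $K_0+K_1=t_1/\eps_1^2$, the cost of a solution is
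\begin{equation}\label{eq:cost2}
z_0+\pi_1+\pi_2+K_0\Big(J-\frac1{q_1}\Big).
\end{equation}
In the aperiodic model, $J=1/q_1+1/q_2-1/\lcm(q_1,q_2)$. In the periodic model $J$ is at least this large, because every order time is a multiple of $\rho$. So in both models the last term of \eqref{eq:cost2} is nonnegative, and it is at least $K_0/(2q_2)$ if $q_1$ does not divide $q_2$. If $q_1$ divides $q_2$, the term vanishes, where in the periodic model we take $\rho=q_1$.

\paragraph{From a partition to a cheap solution.}
Take $d,y$ from Lemma~\ref{lem:near}(i), and set $q_1=y$ and $q_2=dy$. Then $|q_1/V-1|\le4\eps_1$ and $|q_2/T-1|\le\eps_2$. By (P1), the cost is at most $z_0+32+2$.

\paragraph{From a cheap solution to a partition.}
If the cost is at most $z_0+36$, then (P2) gives $|\lambda_i|\le6\eps_i$ for $i=1,2$. Hence $|q_2-T|\le12W$, and in particular $q_2\le2T$. If $q_1$ did not divide $q_2$, the last term of \eqref{eq:cost2} would be at least
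\[
\frac{K_0}{4T}=\frac{u}{8B^2}\ge\frac{N^3}8>36 .
\]
So $d=q_2/q_1=u\exp(\lambda_2-\lambda_1)$ is an integer. As $\eps_2\le\eps_1$, we get $|d-u|\le24B$. With $y=q_1$ we also have $|dy-T|\le12W$. By Lemma~\ref{lem:near}(ii), we started from a yes-instance.
\end{proof}

Hardness passes to any larger number of items by \emph{splitting}: replace an item with parameters $(K,H)$ by $\ell$ copies with parameters $(K/\ell,H/\ell)$. Any solution of the old instance gives one of the same cost for the new instance. Conversely, we may give all copies the period of the cheapest copy, which increases neither the item costs nor $J$. This argument is valid in all four models.

Finally, a solution of cost at most $z$ has $q_i\le z/H_i$, so its encoding has polynomial length. For fixed $n$ its cost can be evaluated in polynomial time, using inclusion--exclusion for the aperiodic $J$. Both discrete problems therefore lie in NP, and the proof of the main theorem is complete.

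\medskip
\noindent\textbf{Theorem~\ref{thm:discrete}.} \emph{For every fixed $n\ge2$, the discrete periodic JRP and the discrete aperiodic JRP are NP-complete under deterministic polynomial-time many-one reductions.}

\section{Going Beyond Discrete Time}\label{sec:continuous}
The proof above needs the base period to be an integer. Once it may be real, it can be optimized in closed form, and in some cases what remains is convex. We treat these cases first, and then show that all the others are hard.

\subsection{The Algorithms}
We use the following theorem of Khachiyan and Porkolab (2000). \emph{In fixed dimension and for fixed degree, there is a polynomial-time algorithm that, given polynomial inequalities with integer coefficients defining a convex set, finds an integer point in the set or reports that there is none.}

\begin{lemma}\label{lem:algorithms}
An optimal solution exists and can be computed in polynomial time for the continuous periodic JRP with a fixed number of items, and for the continuous aperiodic JRP with two items.
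\end{lemma}

\begin{proof}
Scale the costs so that all coefficients are integers, and let $D$ be the largest of them. In both cases we reduce the problem to minimizing a rational function $\Phi(k)$ over a box $\{1,\dots,\Lambda\}^n$. On this box the values of $\Phi$ have denominators at most $\Lambda^n$, so distinct values differ by at least $\Lambda^{-2n}$. By bisection, it then suffices to find, for a given rational $\zeta>0$, a point of the box with $\Phi(k)\le\zeta$, or to report that there is none.

\paragraph{The periodic model.}
With $q_i=k_i\rho$, the cost is $X(k)/\rho+Y(k)\rho$, where $X(k)=K_0+\sum_iK_i/k_i$ and $Y(k)=\sum_iH_ik_i$. The best base period has $\rho^2=X/Y$ and gives cost $2\sqrt{\Phi(k)}$, where $\Phi=XY$. We have $\Phi(k)\ge\max_ik_i$ and $\Phi(1,\dots,1)\le n(n+1)D^2$. So the minimum is attained, and we may take $\Lambda=n(n+1)D^2$.

For real $k>0$, we have $\Phi(k)\le\zeta$ if and only if some $v>0$ satisfies $X(k)v+Y(k)/v\le2\sqrt\zeta$, that is,
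\[
K_0v^2+\sum_iK_i\frac{v^2}{k_i}+\sum_iH_ik_i-2\sqrt\zeta\,v\le0 .
\]
The left side is jointly convex in $(v,k)$, because each $v^2/k_i$ is. Projections of convex sets are convex, so $\{k\in[1,\Lambda]^n:\Phi(k)\le\zeta\}$ is convex. After clearing denominators, this set is defined by inequalities of degree at most $n+1$, and the theorem of Khachiyan and Porkolab applies.

\paragraph{The aperiodic model with two items.}
Let $A_i=K_0+K_i$. If $q_1/q_2$ is irrational, the cost is at least $2\sqrt{\Phi_\infty}$, where $\Phi_\infty=(\sqrt{A_1H_1}+\sqrt{A_2H_2})^2\le8D^2$. If $q_i=k_i\rho$ with integers $k_i$, the cost is at most
\[
\frac1\rho\Big(\frac{A_1}{k_1}+\frac{A_2}{k_2}-\frac{K_0}{k_1k_2}\Big)+\rho\,(H_1k_1+H_2k_2),
\]
with equality when $k_1$ and $k_2$ are coprime. Minimizing over $\rho$ gives $2\sqrt{\Phi(k)}$, where
\begin{align}
\Phi(k)&=\frac{(A_1k_2+A_2k_1-K_0)(H_1k_1+H_2k_2)}{k_1k_2}\label{eq:phi1}\\
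&=\Phi_\infty+\frac{(\gamma_1k_1-\gamma_2k_2)^2-K_0(H_1k_1+H_2k_2)}{k_1k_2},\label{eq:phi2}
\end{align}
with $\gamma_1=\sqrt{A_2H_1}$ and $\gamma_2=\sqrt{A_1H_2}$. Both $\gamma_i$ lie in $[1,\sqrt2D]$. Since $K_0\le A_1,A_2$, formula \eqref{eq:phi1} shows that, for $k_1,k_2\ge1$,
\begin{equation}\label{eq:philow}
\Phi(k)\ge\max\{A_1H_1,\ A_2H_2,\ k_1/k_2,\ k_2/k_1\}.
\end{equation}

Let $\bar k_2=3D^2$ and $\bar k_1=\lceil\gamma_2\bar k_2/\gamma_1\rceil\le6D^3$. At $\bar k$ the numerator in \eqref{eq:phi2} is at most $2D^2-3D^2$, so $\Phi(\bar k)\le\Phi_\infty-1/(18D^3)$. Irrational ratios can therefore be discarded. If $\Phi(k)\le\Phi(\bar k)$, then \eqref{eq:phi2} gives $K_0(H_1/k_2+H_2/k_1)\ge1/(18D^3)$, and so $\min_ik_i\le36D^5$. By \eqref{eq:philow}, $\max_ik_i\le288D^7$. The minimum is thus attained, and we may take $\Lambda=288D^7$.

Now let $\zeta$ be given. If $\zeta<\max_iA_iH_i$, there is no solution. If $\zeta\ge\Phi_\infty$, which can be tested exactly by squaring, we return $\bar k$. Otherwise $\delta=\Phi_\infty-\zeta$ lies in $[0,4\gamma_1\gamma_2]$, because
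\[
\Phi_\infty-4\gamma_1\gamma_2=(\sqrt{A_1H_1}-\sqrt{A_2H_2})^2\le\max_iA_iH_i .
\]
By \eqref{eq:phi2}, the condition $\Phi(k)\le\zeta$ reads
\[
(\gamma_1k_1-\gamma_2k_2)^2+\delta k_1k_2\le K_0(H_1k_1+H_2k_2).
\]
For such $\delta$ the left side is a positive semidefinite form, and by \eqref{eq:phi1} its coefficients are rational. The theorem of Khachiyan and Porkolab applies again.
\end{proof}

This proves Theorems~\ref{thm:aperiodic}(a) and~\ref{thm:periodic}(a). It also places the continuous periodic JRP in NP for arbitrary $n$: a certificate is a vector $k\in\{1,\dots,\Lambda\}^n$ with $4\Phi(k)\le z^2$, where $z\ge0$.

\subsection{The Reduction For The Aperiodic JRP}
In continuous time a heavy weight cannot fix a period exactly, but it can confine it to a narrow range, as in Tuisov and Yedidsion (2020). We confine items 1 and 3 in this way and let item 2 be ordered very often. Item 2 will first have to cover every order of item 1, which makes $q_1/q_2$ an integer. That integer encodes $y$. Item 2 will then cover as many orders of item 3 as it can, namely one in every $d$.

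Let $\theta=8+1/T$ and $\kappa=T^2+V$. Define
\[
t_1=\frac1\theta,\quad t_2=\frac1{\kappa\theta},\quad t_3=1,\qquad
\eps_1=\eps_3=\eps:=\frac W{uT\kappa\theta},\quad\eps_2=\frac{VB}{u\kappa},
\]
\[
K_0=Nu,\qquad K_1=\frac{t_1}{\eps_1^2},\qquad K_i=\frac{t_i}{\eps_i^2}-K_0\quad(i=2,3).
\]
Note that $\eps\le\eps_2\le B/u$. Both $K_2$ and $K_3$ are positive, because $t_2/\eps_2^2\ge u^4/(9N^2)>K_0$ and $1/\eps^2\ge u^2>4K_0$.

\begin{lemma}\label{lem:three}
This instance of the continuous aperiodic JRP has a solution of cost at most $z_0+65-N$ if and only if the \textsc{Partition} instance is a yes-instance.
\end{lemma}

\begin{proof}
Let $\alpha$ be the frequency of the orders of item 1 that do not coincide with an order of item 2. Let $\beta\le1/q_3$ be the frequency of the orders of item 3 that coincide with an order of another item. Then $J=1/q_2+\alpha+1/q_3-\beta$, and the cost is
\begin{equation}\label{eq:cost3}
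z_0+\pi_1+\pi_2+\pi_3+K_0(\alpha-\beta).
\end{equation}
If $q_1/q_2$ is not an integer, then $\alpha\ge1/(2q_1)$. If it is an integer, then $\alpha=0$ and $\beta=1/(dq_3)$, where $d$ is the denominator of $q_3/q_2$ in lowest terms; $\beta=0$ if that ratio is irrational. We will also use that
\begin{equation}\label{eq:ktheta}
k\theta=8k+T+y/T\qquad\text{whenever }k=T^2+y .
\end{equation}

\paragraph{From a partition to a cheap solution.}
Take $d,y$ from Lemma~\ref{lem:near}(i), let $k=T^2+y$, and set
\[
q_1=t_1,\qquad q_2=q_1/k,\qquad q_3=(8k+T+1/d)\,q_2 .
\]
Then $\pi_1=0$ and $\alpha=0$. Next, $|t_2/q_2-1|=|y-V|/\kappa\le4\eps_2$, so $\pi_2\le32$ and $k\ge\kappa/2$. By \eqref{eq:ktheta} and $d\ge u/2$,
\[
|q_3-1|=\frac{|T-dy|}{dTk\theta}\le4\eps ,
\]
so $\pi_3\le32$. Finally, $K_0\beta=Nu/(dq_3)\ge N/\big((1+B/u)(1+4\eps)\big)\ge N-1$. The cost is at most $z_0+65-N$.

\paragraph{From a cheap solution to a partition: rough bounds.}
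Suppose the cost is at most $z_0+65-N$. By \eqref{eq:cost3},
\begin{equation}\label{eq:cheap3}
\pi_1+\pi_2+\pi_3+K_0\alpha+N-65\le K_0\beta\le K_0/q_3 .
\end{equation}
If $q_3\le1/2$, then $\pi_3\ge1/(4\eps^2q_3)>K_0/q_3$, which contradicts \eqref{eq:cheap3}. So $q_3>1/2$. It follows that $\alpha<2$ and that every $\pi_i$ is at most $L_0^2$, where $L_0=\sqrt{2Nu}$. Observe that $L_0B/u\le1/(500N)$.

By (P2), $1/q_3\le1+1/N$ and $q_1\le2t_1<1/4$. Hence $\alpha<1/(2q_1)$, so $k=q_1/q_2$ is an integer. Put
\[
y=k-T^2,\qquad\eta=\frac{q_3}{q_2}-k\theta,\qquad s=\frac yT+\eta .
\]
By \eqref{eq:ktheta}, $q_3/q_2$ differs from $s$ by an integer. Also, $k=\kappa\exp(\lambda_1-\lambda_2)$ and $\eta=k\theta(\exp(\lambda_3-\lambda_1)-1)$.

Let $L\le L_0$ be any number such that all $\pi_i\le L^2$. Then (P2) gives $|y-V|=|k-\kappa|\le4L\kappa\eps_2=4LVB/u$, and so $k\le2\kappa$. Using also $us=y/V+u\eta$, we obtain
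\begin{equation}\label{eq:us}
|\eta|\le\frac{8LW}{uT},\qquad|us-1|\le\frac{4LB}u+\frac{8LW}T\le\frac{12LB}u .
\end{equation}

\paragraph{From a cheap solution to a partition: sharp bounds.}
With $L=L_0$, \eqref{eq:us} gives $|us-1|\le1/N$, so $s>0$. By \eqref{eq:cheap3} we have $\beta>0$, so $s$ is rational. Write $s=c/d$ in lowest terms. Then
\[
K_0\beta=\frac{Nu}{dq_3}=\frac{N\cdot us}{c\,q_3}\le\frac{N(1+1/N)^2}c\le\frac{N+3}c .
\]
As $N\ge1000$, \eqref{eq:cheap3} forces $c=1$ and $\pi_1+\pi_2+\pi_3\le68$. We may therefore use \eqref{eq:us} with $L=9$ and $s=1/d$. This gives $d\le2u$ and
\[
|d-u|=d\,|us-1|\le216B,\qquad|dy-T|=dT|\eta|\le144W .
\]
By Lemma~\ref{lem:near}(ii), we started from a yes-instance.
\end{proof}

Splitting extends Lemma~\ref{lem:three} to more items, which completes the proof of Theorem~\ref{thm:aperiodic}.

\medskip
\noindent\textbf{Theorem~\ref{thm:aperiodic}(b).} \emph{The continuous aperiodic JRP is NP-hard for every fixed $n\ge3$.}

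\subsection{The Reduction For The Periodic JRP}
By Lemma~\ref{lem:algorithms}, the number of items must now grow. Choosing $\rho$ is a form of simultaneous Diophantine approximation, a problem whose maximum-norm version was shown NP-complete by Lagarias (1985). We reduce directly from Lemma~\ref{lem:roots}. Two items force $\rho$ to be very close to $1/(u+x)$ for a small integer $x$. For each $j$, one further item tests whether $x\equiv\pm r_j\pmod{P_j}$.

Let $b_j\in\{0,\dots,P_j-1\}$ satisfy $2r_jb_j\equiv1\pmod{P_j}$. Define
\[
t_j=1+\frac{b_j}{P_j}+\frac1{2u},\qquad\eps_j=\frac1{2P_jut_j}\qquad(j=1,\dots,m),
\]
\[
t_{m+1}=1,\qquad t_{m+2}=1+\frac1u,\qquad\eps_{m+1}=\eps_{m+2}=\frac B{u^2}.
\]
Set $K_i=t_i/\eps_i^2$ for all $m+2$ items, and $K_0=N/u$. The cost of a solution is $z_0+K_0/\rho+\sum_i\pi_i$.

\begin{lemma}\label{lem:many}
This instance of the continuous periodic JRP has a solution of cost at most $z_0+N+m+4$ if and only if the \textsc{Partition} instance is a yes-instance.
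\end{lemma}

\begin{proof}
For an integer $x$ and $j\le m$, let
\[
\nu_j(x)=2P_j\dist\Big(\frac{xb_j}{P_j}+\frac12,\ \ZZ\Big).
\]
Since $P_j$ is odd, $\nu_j(x)$ is an odd positive integer. It equals $1$ if and only if $2xb_j\equiv\pm1\pmod{P_j}$, that is, if and only if $x\equiv\pm r_j\pmod{P_j}$.

\paragraph{The penalty of a testing item.}
Let $\rho=\tau/k$, where $k=u+x$ is an integer, $|x|\le N$, and $|\tau-1|\le N/u^2$. For $j\le m$, let $\pi_j^*$ be the least penalty of item $j$ over all positive multiples of $\rho$. We claim that
\begin{equation}\label{eq:test}
(1-1/N)\,\nu_j(x)^2\le\pi_j^*\le(1+1/N)\,\nu_j(x)^2 .
\end{equation}
The penalty decreases up to $t_j$ and increases afterwards, so the minimum is attained at a multiple $q$ with $|q-t_j|\le\rho$. For any such $q$,
\[
\pi_j(q)=\Big(2P_j\Big|\frac q\rho-\frac{t_j}\rho\Big|\Big)^2\cdot(u\rho)^2\cdot\frac{t_j}q ,
\]
where $|u\rho-1|\le3N^{-4}$ and $|t_j/q-1|\le4/u$. The least possible value of the first factor is $\big(2P_j\dist(t_j/\rho,\ZZ)\big)^2$.

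Now $|t_j/\rho-kt_j|=kt_j|1/\tau-1|\le12N/u$, as $k\le2u$ and $t_j\le3$. Since $P_j$ divides $u$, we also have
\[
kt_j\equiv\frac{xb_j}{P_j}+\frac12+\frac x{2u}\pmod1 .
\]
So $2P_j\dist(t_j/\rho,\ZZ)$ differs from $\nu_j(x)\ge1$ by at most $2N\cdot13N/u=26N^{-3}$. As $N\ge1000$, these estimates imply \eqref{eq:test}.

\paragraph{From a partition to a cheap solution.}
Take an admissible $x$ with $|x|\le B$. Let $k=u+x$ and $\rho=1/k$. Set $q_{m+1}=1$ and $q_{m+2}=1+1/k$, and give every other item its best multiple of $\rho$. Then $\pi_{m+1}=0$. Since $|1/k-1/u|\le1.1B/u^2$, (P1) gives $\pi_{m+2}\le3$. By \eqref{eq:test}, the other penalties sum to at most $m+m/N$. Finally, $K_0/\rho\le N+N^2/u$. The cost is less than $z_0+N+m+4$.

\paragraph{From a cheap solution to a partition.}
Suppose $K_0/\rho+\sum_i\pi_i\le N+m+4$. Consider the integers $k=q_{m+1}/\rho$ and $c=(q_{m+2}-q_{m+1})/\rho$. They satisfy
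\[
1+c/k=(1+1/u)\exp(\lambda_{m+2}-\lambda_{m+1}).
\]
Hence, if $\pi_{m+1},\pi_{m+2}\le L^2$ for some $L\le\sqrt{2N}$, then (P2) gives
\begin{equation}\label{eq:ruler}
\Big|\frac{uc}k-1\Big|\le\frac{5LB}u,\qquad|q_{m+1}-1|\le\frac{2LB}{u^2}.
\end{equation}
We may take $L=\sqrt{2N}$, in which case both right sides are at most $N^{-3}$. So $c\ge1$ and
\[
\frac{K_0}\rho=\frac{Nc}{(uc/k)\,q_{m+1}}\ge c\,(N-1).
\]
As $N\ge1000m$, this forces $c=1$ and $\sum_i\pi_i\le m+5$.

Now apply \eqref{eq:ruler} with $L=\sqrt{m+5}\le3m$. We get $k\le2u$, so $x=k-u$ satisfies $|x|\le30mB\le GB\le N$. We also get $|q_{m+1}-1|\le N/u^2$. Thus \eqref{eq:test} applies with $\tau=q_{m+1}$. If $x$ were not admissible, some $\nu_j(x)$ would be at least $3$, and then $\sum_i\pi_i\ge(1-1/N)(m+8)>m+5$. So $x$ is admissible. By Lemma~\ref{lem:roots}(ii), we started from a yes-instance.
\end{proof}

Membership in NP was shown after Lemma~\ref{lem:algorithms}, so the proof of Theorem~\ref{thm:periodic} is complete.

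\medskip
\noindent\textbf{Theorem~\ref{thm:periodic}(b).} \emph{The continuous periodic JRP is NP-complete when the number of items is part of the input.}

\section{Concluding Remarks}\label{sec:conclusion}
For each of the four models and each fixed number of items, the JRP is now known to be either polynomial or NP-hard:
\begin{center}
\begin{tabular}{lll}
\hline
Model & Polynomial & NP-hard\\
\hline
Discrete periodic & $n=1$ & every fixed $n\ge2$\\
Discrete aperiodic & $n=1$ & every fixed $n\ge2$\\
Continuous aperiodic & $n\le2$ & every fixed $n\ge3$\\
Continuous periodic & every fixed $n$ & $n$ part of the input\\
\hline
\end{tabular}
\end{center}
Our hard instances have very large coefficients, and their yes- and no-cases are separated by a tiny relative gap. They rule out exact polynomial algorithms, unless $\mathrm{P}=\mathrm{NP}$, but they are compatible with good approximation algorithms.

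Two questions are not settled here. First, we have bypassed the problem of deciding whether \emph{one} given integer has a divisor in a given interval. We do not show that this problem is NP-hard under deterministic reductions, since Lemma~\ref{lem:near} needs the slack $W$. Second, we have not shown that the continuous aperiodic JRP with three or more items belongs to NP.

Lemma~\ref{lem:near} itself does not mention inventory. It may be useful in other problems that reward one integer period for dividing another while keeping both near prescribed values.

\appendix
\section*{Appendix. Small Square Roots Are Hard To Find, Even With A Gap}
We prove Lemma~\ref{lem:roots}. The idea of encoding the signs of a knapsack-type problem as square roots modulo powers of small primes is due to Manders and Adleman (1978). To obtain a gap, we place the numbers $s_j$ in the leading digits of these roots.

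Let $S=\sum_js_j$ and $Q=2Sm(G+2)$. Let $p_j$ be the $j$th odd prime, and let $P_j$ be the least power of $p_j$ that is at least $Q$. Since $p_m=O(m\log(m+1))$ and $P_j\le p_jQ$, these numbers and their product $N$ can be computed in polynomial time.

At least one of the two consecutive integers $\lfloor P_js_j/(2S)\rfloor$ and $\lfloor P_js_j/(2S)\rfloor+1$ is not divisible by $p_j$. Call it $c_j$, and define
\[
r_j=c_jN/P_j,\qquad B=\lfloor mN/Q\rfloor .
\]
We have $B\ge1$ because $N\ge Q$, and $GB\le N$ because $Gm\le Q$.

The number $r_j$ is coprime to $P_j$ and divisible by $P_i$ for every $i\ne j$. By the Chinese remainder theorem, $x$ is admissible if and only if it is congruent modulo $N$ to $x_\sigma=\sum_j\sigma_jr_j$ for some $\sigma\in\{-1,1\}^m$. Moreover, $|r_j/N-s_j/(2S)|\le1/P_j\le1/Q$. Therefore
\begin{equation}\label{eq:leading}
\Big|\frac{x_\sigma}N-\frac1{2S}\sum_j\sigma_js_j\Big|\le\frac mQ\qquad\text{for every }\sigma .
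\end{equation}

For a yes-instance, choose $\sigma$ with $\sum_j\sigma_js_j=0$. By \eqref{eq:leading}, the admissible integer $x_\sigma$ satisfies $|x_\sigma|\le B$.

For a no-instance, $|\sum_j\sigma_js_j|/(2S)$ lies in $[1/(2S),1/2]$ for every $\sigma$. So if $x\equiv x_\sigma\pmod N$, then \eqref{eq:leading} gives
\[
\frac{|x|}N\ge\dist\Big(\frac{x_\sigma}N,\ZZ\Big)\ge\frac1{2S}-\frac mQ=\frac{(G+1)m}Q ,
\]
and hence $|x|>GB$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Cohen-Hillel T, Yedidsion L (2018) The periodic joint replenishment problem is strongly NP-hard. \emph{Math. Oper. Res.} 43(4):1269--1289.

Goyal SK (1974) Determination of optimum packaging frequency of items jointly replenished. \emph{Management Sci.} 21(4):436--443.

Harris FW (1913) How many parts to make at once. \emph{Factory, The Magazine of Management} 10(2):135--136, 152.

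Karp RM (1972) Reducibility among combinatorial problems. \emph{Complexity of Computer Computations} (Plenum, New York), 85--103.

Khachiyan L, Porkolab L (2000) Integer optimization on convex semialgebraic sets. \emph{Discrete Comput. Geom.} 23:207--224.

Khouja M, Goyal S (2008) A review of the joint replenishment problem literature: 1989--2005. \emph{Eur. J. Oper. Res.} 186(1):1--16.

Lagarias JC (1985) The computational complexity of simultaneous Diophantine approximation problems. \emph{SIAM J. Comput.} 14(1):196--209.

Manders KL, Adleman L (1978) NP-complete decision problems for binary quadratics. \emph{J. Comput. System Sci.} 16(2):168--184.

Porras E, Dekker R (2008) A solution method for the joint replenishment problem with correction factor. \emph{Internat. J. Production Econom.} 113(2):834--851.

Schulz AS, Telha C (2011) Approximation algorithms and hardness results for the joint replenishment problem with constant demands. \emph{Algorithms -- ESA 2011}, LNCS 6942, 628--639.

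Schulz AS, Telha C (2020) Integer factorization and Riemann's hypothesis: Why two-item joint replenishment is hard. arXiv:2007.09045.

Schulz AS, Telha C (2024) Integer factorization: Why two-item joint replenishment is hard. \emph{Oper. Res.} 72(3):1192--1202.

Segev D (2023) The continuous-time joint replenishment problem: $\epsilon$-optimal policies via pairwise alignment. arXiv:2302.09941.

Tuisov A, Yedidsion L (2020) The continuous joint replenishment problem is strongly NP-hard. arXiv:2006.05310.
\par\endgroup

\end{document}
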